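\documentclass[12pt]{amsart}
\usepackage{latexsym,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\newcommand{\GL}{{\mathrm {GL}}}
\newcommand{\PGL}{{\mathrm {PGL}}}
\newcommand{\SL}{{\mathrm {SL}}}
\newcommand{\PSL}{{\mathrm {PSL}}}
\newcommand{\PSU}{{\mathrm {PSU}}}
\newcommand{\PO}{{\mathrm {P}\Omega}}
\newcommand{\Sp}{{\mathrm {Sp}}}
\newcommand{\PSp}{{\mathrm {PSp}}}
\newcommand{\Aut}{{\mathrm {Aut}}}
\newcommand{\Out}{{\mathrm {Out}}}
\newcommand{\Irr}{{\mathrm {Irr}}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Al}{\textup{\textsf{A}}}
\newcommand{\Sy}{\textup{\textsf{S}}}
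\newcommand{\rat}{{\mathrm {rat}}}
\newcommand{\ncf}{{\mathrm {ncf}}}
\newcommand{\Oinfty}{{\mathcal{O}_\infty}}

\begin{document}

\title[Character degree ratios and the Fitting subgroup]
{Controlling the index of the Fitting subgroup of a finite group by
its character degree ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\rat(G)$ be the ratio of the largest to the smallest nonlinear
irreducible character degree of a finite nonabelian group $G$, and
let $\bF(G)$ be its Fitting subgroup. We prove that
$|G:\bF(G)|\leq\rat(G)^{10}$ unless the derived subgroup of $G$ is
nilpotent or isomorphic to $\PSL_2(q)$ or $\SL_2(q)$. The exponent
$10$ is best possible, and each of the three exceptions is needed.
Cossey and Nguyen had obtained the exponent $21$ for the index of the
solvable radical, assuming that no $\PSL_2(q)$ is a composition
factor. We also show that $G$ has at most $1+\log_5\rat(G)$
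nonabelian composition factors. Both constants are best possible,
which answers a question of Lewis and Nguyen.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. We write $b(G)$ for the largest
degree of an irreducible complex character of a group $G$ and, when
$G$ is nonabelian, $c(G)$ for the smallest such degree exceeding $1$.
The \emph{character degree ratio} of $G$ is
\[\rat(G):=\frac{b(G)}{c(G)},\]
and it is taken to be $1$ for abelian groups. The Fitting subgroup
and the solvable radical of $G$ are denoted by $\bF(G)$ and
$\Oinfty(G)$.

This invariant goes back to Isaacs~\cite{Isaacs2}, who bounded the
derived length of a solvable group $G$ by $3+4\log_2\rat(G)$. Cossey
and Nguyen~\cite{CN} then considered nonsolvable groups. They showed
that $\rat(G)$ bounds the order and the multiplicity of each
nonabelian composition factor other than $\PSL_2(q)$, and that
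\begin{equation}\label{eq CN}
|G:\Oinfty(G)|\leq\rat(G)^{21}
\end{equation}
if no simple group $\PSL_2(q)$ is a composition factor of $G$. They
also gave solvable examples in which $\rat(G)$ stays bounded while
$|G:\bF(G)|$ grows.

In those examples the derived subgroup $G'$ is nilpotent. Our main
result says that, apart from such groups and the groups with
$G'\cong\PSL_2(q)$ or $\SL_2(q)$, the degree ratio does control
$|G:\bF(G)|$, and it gives the exact exponent.

\begin{theoremA}
Let $G$ be a finite group. Suppose that $G'$ is not nilpotent and is
not isomorphic to $\PSL_2(q)$ or $\SL_2(q)$ for any prime power
$q\geq4$. Then
\[|G:\bF(G)|\leq\rat(G)^{10}.\]
Consequently, $|G:\Oinfty(G)|\leq\rat(G)^{10}$ for every finite group
$G$ such that $G'$ is not isomorphic to $\PSL_2(q)$ or $\SL_2(q)$
with $q\geq4$.
\end{theoremA}

Theorem~A strengthens~\eqref{eq CN} in three ways: the exponent drops
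from $21$ to $10$, composition factors $\PSL_2(q)$ are allowed, and
the Fitting subgroup replaces the solvable radical. The Suzuki groups
show that $10$ cannot be lowered in either inequality, even at the
cost of a multiplicative constant.

Let $\ncf(G)$ be the number of nonabelian composition factors of $G$,
counted with multiplicity. Lewis and Nguyen~\cite{LN} improved the
multiplicity bound of~\cite{CN} to $\ncf(G)\leq1.8\ln\rat(G)+1.3$,
valid for all $G$, and they asked for the correct constants. These
turn out to be $1/\ln5\approx0.621$ and $1$.

\begin{theoremB}
Every finite group $G$ satisfies $\ncf(G)\leq\log_5\rat(G)+1$.
\end{theoremB}

Theorem~A is an analogue of the bounds for $|G:\bF(G)|$ in terms of
$b(G)$, and its proof uses two of them. Moret\'o and Wolf~\cite{MW}
proved that $|G:\bF(G)|\leq b(G)^3$ for solvable $G$. Cossey, Halasi,
Mar\'oti, and Nguyen~\cite[Theorem~4]{CHMN} deduced from work of
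Guralnick and Robinson~\cite{GR} on the commuting probability that
\begin{equation}\label{eq CHMN}
|G:\bF(G)|\leq b(G)^4\quad\text{for every finite group }G.
\end{equation}
Such bounds become bounds in $\rat(G)$ once $b(G)$ is known to be
much larger than $c(G)$. For solvable groups we prove the following.

\begin{theoremC}
Let $G$ be a finite solvable group such that $G'$ is not nilpotent.
Then $b(G)\geq c(G)^{3/2}$. Consequently, $|G:\bF(G)|\leq\rat(G)^9$.
\end{theoremC}

A recent preprint of Zhang~\cite{Zhang} establishes Gluck's
conjecture that $|G:\bF(G)|\leq b(G)^2$ for solvable $G$. With that
result the exponent $9$ in Theorem~C becomes $6$. Our proofs do not
depend on it. Theorems~A and~B do depend on the classification of
finite simple groups.

In Section~\ref{section A} we reduce Theorem~A to Theorem~C and to a
statement about groups with an almost simple quotient. Theorems~B
and~C are proved in Sections~\ref{section B} and~\ref{section C}. The
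almost simple quotients are treated in
Sections~\ref{section PSL2}--\ref{section Lie}, according to their
socle. Section~\ref{section examples} contains the examples showing
that Theorems~A and~B are sharp.


\section{Bounding the index of the Fitting subgroup - Theorem~A}
\label{section A}

Recall that a group $X$ is \emph{almost simple} with socle $S$ if
$S\leq X\leq\Aut(S)$ for a nonabelian simple group $S$. The proof of
the following case of Theorem~A is deferred to
Sections~\ref{section PSL2}--\ref{section Lie}.

\begin{theorem}\label{theorem almost simple}
Suppose that $G$ has an almost simple quotient and that $G'$ is not
isomorphic to $\PSL_2(q)$ or $\SL_2(q)$ for any $q\geq4$. Then
$|G:\bF(G)|\leq\rat(G)^{10}$.
\end{theorem}

We use without comment that $b(Y)\leq b(G)$ for every section $Y$ of
$G$, and that $c(G)\leq c(X)$ and $\rat(X)\leq\rat(G)$ for every
nonabelian quotient $X$ of $G$. Let $k(X)$ be the number of conjugacy
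classes of $X$, and put
\[\kappa(X):=k(X)^2/|X|.\]

We need two facts due to Gallagher~\cite{Gallagher}. The first is
that $k(T)\leq|X:T|k(X)$ and $k(X)\leq|X:T|k(T)$ whenever $T\leq X$.
In particular, if $X$ is almost simple with socle $S$, then
\begin{equation}\label{eq kappa}
\frac{k(X)}{|X|}\leq\frac{k(S)}{|S|}\quad\text{and}\quad
\kappa(X)\leq|X:S|\,\kappa(S)\leq|\Out(S)|\,\kappa(S).
\end{equation}
The second is that if $N\unlhd I$ and $\theta\in\Irr(N)$ is
$I$-invariant, then the set $\Irr(I|\theta)$ of irreducible
characters of $I$ above $\theta$ has at most $k(I/N)$ members. The
numbers $(\psi(1)/\theta(1))^2$ with $\psi\in\Irr(I|\theta)$ add up
to $|I:N|$, and so
\begin{equation}\label{eq Gallagher}
\max_{\psi\in\Irr(I|\theta)}\left(\frac{\psi(1)}{\theta(1)}\right)^2
\geq\frac{|I:N|}{k(I/N)}.
\end{equation}

\begin{lemma}\label{lemma product}
Let $C\unlhd G$ and $X=G/C$. Then $b(G)^2\geq b(C)^2|X|/k(X)$.
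\end{lemma}

\begin{proof}
Let $\theta\in\Irr(C)$ have degree $b(C)$ and inertia group $I$. The
Clifford correspondence and~\eqref{eq Gallagher} give
\[b(G)^2\geq b(C)^2\,|G:I|^2\,\frac{|I:C|}{k(I/C)}.\]
Now use $k(I/C)\leq|G:I|k(X)$.
\end{proof}

The next proposition lets us verify Theorem~A by looking at a single
quotient of $G$.

\begin{proposition}\label{proposition criteria}
Let $G$ be a nonabelian group. Each of the following conditions
implies that $|G:\bF(G)|\leq\rat(G)^{10}$.
\begin{enumerate}
\item[(i)] $c(G)^5\leq b(G)^3$, or equivalently
$c(G)^2\leq\rat(G)^3$.
\item[(ii)] Some quotient $X$ of $G$ satisfies
$\kappa(X)\leq b(G)^6/c(G)^{10}$.
\item[(iii)] Some nonabelian quotient $X$ of $G$ satisfies both
$|X|\leq\rat(X)^{10}$ and $k(X)^5c(X)^{10}\leq2^9|X|^4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $X=G/C$. As $\bF(C)\leq\bF(G)$, we have
$|G:\bF(G)|\leq|X||C:\bF(C)|$. Applying~\eqref{eq CHMN} to $C$ and
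then Lemma~\ref{lemma product}, we obtain
\[|G:\bF(G)|\leq|X|\,b(C)^4\leq\kappa(X)\,b(G)^4.\]
So (ii) suffices, and (i) is the case $X=1$ of (ii).

Assume (iii). If $C$ is nilpotent, then
$|G:\bF(G)|\leq|X|\leq\rat(G)^{10}$. Otherwise we claim that
$b(C)^{10}\geq2^9|C:\bF(C)|$. For $b(C)\geq3$ this follows
from~\eqref{eq CHMN}, since $3^6>2^9$. If $b(C)=2$, then the
nonnilpotent group $C$ has an abelian subgroup of index $2$
by~\cite[Theorem~12.5]{Isaacs1}, and the claim holds again. By
Lemma~\ref{lemma product},
\[\rat(G)^{10}\geq\frac{b(C)^{10}|X|^5}{k(X)^5c(X)^{10}}
\geq\frac{b(C)^{10}}{2^9}\,|X|\geq|X||C:\bF(C)|.\qedhere\]
\end{proof}

The small degree in the next lemma is constructed as
in~\cite[Proposition~2]{LN}. The large degree comes from a character
that is not $G$-invariant, and this gains a factor $n$ over the
estimate given there.

\begin{lemma}\label{lemma chief factor}
Let $N=S_1\times\cdots\times S_n$ be a minimal normal subgroup of
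$G$, where $n\geq2$ and each $S_i$ is isomorphic to the nonabelian
simple group $S$. Then $\rat(G)\geq b(S)^{n-1}$ and
$c(G)^2\leq\rat(G)^3$.
\end{lemma}

\begin{proof}
There is some $\beta\in\Irr(S)$ that extends to $\Aut(S)$ and has
$1<\beta(1)<b(S)$. Indeed, if $S$ is not of the form $\PSL_2(q)$,
then~\cite[Theorem~1]{CN} provides two nonprincipal extendible
characters of different degrees. If $S\cong\PSL_2(q)$, we may take
$q\neq5$, so that $b(S)=q+1$, and use the Steinberg character, which
has degree $q$ and is extendible by~\cite{Feit}.

The character $\beta\times1\times\cdots\times1$ of $N$ has inertia
group $\bN_G(S_1)$, of index $n$. It extends to this group by way of
the homomorphism $\bN_G(S_1)\to\Aut(S_1)$. Hence
$c(G)\leq n\beta(1)$. Let $\gamma\in\Irr(S)$ have degree $b(S)$.
Since $\beta(1)\neq\gamma(1)$, the inertia group of
$\beta\times\gamma\times\cdots\times\gamma$ lies in $\bN_G(S_1)$, and
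so $b(G)\geq n\beta(1)b(S)^{n-1}$. This proves the first assertion.
As $(t+1)^3\geq4t^2$ for $t\geq0$ and $2^{n-1}\geq n$, we also have
\[\rat(G)^3\geq(\beta(1)+1)^{3(n-1)}\geq(4\beta(1)^2)^{n-1}
\geq n^2\beta(1)^2\geq c(G)^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~A]
If $G$ is solvable, apply Theorem~C. Otherwise $G$ has a chief factor
isomorphic to $S^n$ for a nonabelian simple group $S$. Let $C$ be its
centralizer, so that $S^n$ is the unique minimal normal subgroup of
$X=G/C$. If $n\geq2$, then
$c(G)^2\leq c(X)^2\leq\rat(X)^3\leq\rat(G)^3$ by
Lemma~\ref{lemma chief factor}, and
Proposition~\ref{proposition criteria}(i) applies. If $n=1$, then $X$
is almost simple and Theorem~\ref{theorem almost simple} applies. The
last assertion follows because $\bF(G)\leq\Oinfty(G)$, and
$G=\Oinfty(G)$ when $G'$ is nilpotent.
\end{proof}


\section{Counting nonabelian composition factors - Theorem~B}
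\label{section B}

We combine Lemma~\ref{lemma chief factor} with the extension argument
of~\cite[Proposition~3]{CN}. Every nonabelian simple group $S$ has an
irreducible character of degree at least $|S|^{1/3}$ that extends to
$\Aut(S)$, by~\cite[Section~5]{CHMN}. Since $168^{1/3}>5$ and the
character of degree $5$ of $\Al_5$ extends to $\Sy_5$, each $S$ has
an extendible irreducible character $\alpha$ with $\alpha(1)\geq5$.

\begin{proof}[Proof of Theorem~B]
We show that $\rat(G)\geq5^{\ncf(G)-1}$ by induction on $|G|$. This
is clear if $G$ is solvable. Otherwise let $N$ be a minimal normal
subgroup of $G$. If $N$ is abelian, apply the inductive hypothesis to
$G/N$. So let $N\cong S^n$ with $S$ nonabelian simple.

If $G/N$ is abelian, then $\ncf(G)=n$. The case $n=1$ is trivial, and
for $n\geq2$ Lemma~\ref{lemma chief factor} gives
$\rat(G)\geq b(S)^{n-1}\geq5^{n-1}$.

Suppose that $G/N$ is nonabelian. With $\alpha$ as above, the
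character $\alpha\times\cdots\times\alpha$ of $N$ extends to $G$
by~\cite[Lemma~5]{BCLP}. Gallagher's
theorem~\cite[Corollary~6.17]{Isaacs1} then yields
$b(G)\geq5^nb(G/N)$. Since $c(G)\leq c(G/N)$, we conclude that
\[\rat(G)\geq5^n\rat(G/N)\geq5^{n+\ncf(G/N)-1}=5^{\ncf(G)-1}.\qedhere\]
\end{proof}


\section{Character degree ratio of solvable groups - Theorem~C}
\label{section C}

We rely on the following orbit theorem.

\begin{lemma}[Keller and Yang~\cite{KY}]\label{lemma KY}
Let $H$ be a solvable group and $V$ a finite faithful completely
reducible $H$-module. Then $H$ has an orbit on $V$ of size at least
$|H:H'|$.
\end{lemma}

Theorem~C will be reduced to the next proposition. As usual,
$\Phi(H)$ is the Frattini subgroup of $H$.

\begin{proposition}\label{proposition Frobenius}
Let $H$ be a group such that $\overline{H}=H/\Phi(H)$ is a Frobenius
group whose kernel $W$ is a minimal normal $r$-subgroup and whose
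complements are cyclic of order $f$. Let $E$ be a faithful
irreducible $\FF_pH$-module, where $p$ and $r$ are distinct primes.
Then $b(E\rtimes H)\geq f^{3/2}$.
\end{proposition}

\begin{proof}
Since $\bF(H)/\Phi(H)=W$, the group $H$ has a normal Sylow
$r$-subgroup $R$. As $H/R\Phi(H)$ is cyclic, $H=R\langle x\rangle$
for some $r'$-element $x$. Maschke's theorem gives
$R\cap\Phi(H)=\Phi(R)$, so $R/\Phi(R)\cong W$. Note that
$|W|\geq f+1$.

Put $b=b(E\rtimes H)$, and assume for a contradiction that
$b<f^{3/2}$. Let $V=\Irr(E)$, a faithful irreducible $\FF_pH$-module
that we write additively. Denote the stabilizers of $v\in V$ in $H$
and $R$ by $H_v$ and $R_v$. The linear character $v$ extends to its
inertia group $E\rtimes H_v$, and therefore
\begin{equation}\label{eq orbit}
b\geq|H:H_v|\,b(H_v).
\end{equation}

\medskip

Step 1: $R_v\leq\Phi(R)$ for every nonzero $v\in V$.

Let $U$ be the set of all $v\in V$ with $R_v\not\leq\Phi(R)$. Take
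$v\in U$, and put $f_0=|\overline{H_v}:\overline{H_v}\cap W|$. As
$\overline{H_v}\cap W\neq1$, either $f_0=1$ or $\overline{H_v}$ is a
Frobenius group with complements of order $f_0$. In both cases
$b(H_v)\geq f_0$. Also
\[|H:H_v|=|H:H_vR|\,|R:R_v|\geq(f/f_0)\,|R:R_v|.\]
Now~\eqref{eq orbit} gives $b\geq f|R:R_v|$. Thus
$|R:R_v|<f^{1/2}$ for $v\in U$, whereas $|R:R_v|\geq|W|>f$ for
$v\notin U$.

If $u,v\in U$, then $|R:R_{u+v}|\leq|R:R_u||R:R_v|<f$, and hence
$u+v\in U$. Since $U$ is $H$-invariant and contains $0$, it is a
submodule of $V$. By Lemma~\ref{lemma KY}, some $R$-orbit has size at
least $|R:R'|\geq|W|$, so $U\neq V$. Therefore $U=0$.

\medskip

Step 2: For every nonzero $v\in V$, the group $\overline{H_v}$ lies
in a Frobenius complement of $\overline{H}$ and has order at least
$3$.

By Step~1, $\overline{H_v}$ is an $r'$-group, so it lies in a
complement. Moreover $f^{3/2}>|H:H_v|\geq|W|f/|\overline{H_v}|$, and
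hence $|\overline{H_v}|>(f+1)/f^{1/2}\geq2$.

\medskip

Step 3: The module $V$ is primitive.

If not, then $V=V_1\oplus\cdots\oplus V_m$ with $m\geq2$, where $H$
permutes the summands primitively. The stabilizer $M_i$ of $V_i$ is a
maximal subgroup of $H$, so it contains $\Phi(H)$. Choose nonzero
vectors $v_1\in V_1$ and $v_2\in V_2$. We can arrange that
$\overline{H_{v_1}}$ and $\overline{H_{v_2}}$ lie in different
complements. Indeed, if $R\not\leq M_1$, then the $\overline{M_i}$
are complements, and they are distinct because complements are
self-normalizing. If $R\leq M_1$, then $R$ stabilizes every $V_i$,
and we replace $v_2$ by a suitable $R$-conjugate.

Distinct complements intersect trivially, so $H_{v_1}\cap H_{v_2}$
has trivial image in $\overline{H}$. The group $H_{v_1+v_2}$ permutes
$v_1$ and $v_2$, so it contains $H_{v_1}\cap H_{v_2}$ with index at
most $2$. This contradicts Step~2.

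\medskip

Step 4: $R$ is cyclic, and $R_v=1$ for every nonzero $v\in V$.

By Step~3, each abelian normal subgroup of $H$ is cyclic and acts
semiregularly on $V\setminus\{0\}$. By P.~Hall's
theorem~\cite[III.13.10]{Huppert}, $R$ is a central product of a
trivial or extraspecial group with a cyclic, dihedral, semidihedral,
or generalized quaternion group. In particular $\Phi(R)$ is cyclic,
so it is semiregular on $V\setminus\{0\}$. By Step~1 the same is true
of $R$, and thus $R$ is cyclic or generalized quaternion. In the
latter case $|W|=4$ and $f=3$, and then $b\geq|R|\geq8>f^{3/2}$.

\medskip

Step 5: The final contradiction.

Let $A$ be the subgroup of order $r$ of the cyclic group $R$. Then
$\bC_H(A)=\bC_H(W)$. The eigenspaces of $A$ on
$V\otimes\overline{\FF}_p$ belong to nontrivial characters of $A$, so
the group $H/\bC_H(A)$, of order $f$, permutes them semiregularly.
Hence $|V|\geq2^f$. For $v\neq0$, Step~2 shows that all orbits of
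$H_v$ on these eigenspaces have length at least $3$. Thus $f\geq3$
and $|\bC_V(H_v)|\leq|V|^{1/3}$.

By Step~4, each $H_v$ with $v\neq0$ is $R$-conjugate to a subgroup of
$\langle x\rangle$. If that subgroup has index $j$ in
$\langle x\rangle$, then $j|R|=|H:H_v|<f^{3/2}$. There are fewer than
$f^{3/2}/|R|$ possible values of $j$, and each accounts for at most
$|R|$ subgroups. So fewer than $f^{3/2}$ subgroups occur as $H_v$,
and $|V|-1<f^{3/2}(|V|^{1/3}-1)$. It follows that
\[2^{2f/3}+2^{f/3}+1\leq|V|^{2/3}+|V|^{1/3}+1<f^{3/2}.\]
This is false for $f=3,4,5$, and for $f\geq6$ we already have
$2^{2f/3}>f^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
To prove that $b(G)\geq c(G)^{3/2}$, we may pass to a quotient and
assume that every proper quotient of $G$ has nilpotent derived
subgroup. Then $G$ has a unique minimal normal subgroup $E$, say a
$p$-group, and $\Phi(G)=1$ by~\cite[III.3.5]{Huppert}. Hence
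$G=E\rtimes H$, where $H$ acts faithfully and irreducibly on $E$. The
group $H'$ is nontrivial and nilpotent. As $H$ has no nontrivial
normal $p$-subgroup, $p$ does not divide $|H'|$.

Let $K\unlhd H$ be maximal such that $H/K$ is nonabelian, and put
$f=c(H/K)\geq c(G)$. By~\cite[Lemma~12.3]{Isaacs1} there are two
possibilities. In the first, $H/K$ has prime power order and its
central quotient is abelian of order $f^2$. Lemma~\ref{lemma KY},
applied to $\Irr(E)$, then gives $b(G)\geq|H:H'|\geq f^2$.

In the second, $H/K$ is a Frobenius group with cyclic complements of
order $f$, and its kernel $(H/K)'$ is a minimal normal $r$-subgroup.
Here $r\neq p$. Choose $H_0\leq H$ minimal with $H_0K=H$. Then
$H_0\cap K\leq\Phi(H_0)$, with equality because $\Phi(H/K)=1$. As in
the previous proof, $H_0=R\langle x\rangle$ for a normal Sylow
$r$-subgroup $R$ and an $r'$-element $x$. By coprime action, $R$ acts
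nontrivially on some $H_0$-composition factor $E_0$ of $E$. Let $K_0$
be the kernel of $H_0$ on $E_0$. If $K_0\not\leq\Phi(H_0)$, then
$K_0$ covers the Frobenius kernel, so $H_0=K_0\langle x\rangle$ and
$R\leq K_0$, which is false. Hence $K_0\leq\Phi(H_0)$, and
Proposition~\ref{proposition Frobenius} applies to the section
$E_0\rtimes(H_0/K_0)$ of $G$. We obtain
$b(G)\geq f^{3/2}\geq c(G)^{3/2}$.

The inequality just proved can be written as $b(G)\leq\rat(G)^3$.
The second assertion now follows from the bound
$|G:\bF(G)|\leq b(G)^3$ of~\cite{MW}.
\end{proof}


\section{Quotients with socle $\PSL_2(q)$}\label{section PSL2}

In this section $S=\PSL_2(q)$, where $q=p^f\geq4$ and $p$ is prime.
Since $\PSL_2(5)\cong\PSL_2(4)$, we assume that $q\neq5$. The
nonlinear degrees of $S$ are all of order of magnitude $q$. We first
show that degrees of order $q^2$ appear as soon as $S$ moves a
character of a normal subgroup.

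\begin{lemma}\label{lemma PSL2}
Let $D\unlhd L$ with $L/D\cong S$, and suppose that some
$\theta\in\Irr(D)$ is not $L$-invariant. Then
\[b(L)\geq\begin{cases}
2(q^2-1)/3&\text{if $q$ is even},\\
21&\text{if $q=7$},\\
3(q^2-1)/8&\text{if $q\geq9$ is odd}.
\end{cases}\]
\end{lemma}

\begin{proof}
Let $I$ be the inertia group of $\theta$, let $T=I/D<S$, and let $e$
be the largest value of $\psi(1)/\theta(1)$ for
$\psi\in\Irr(I|\theta)$. Then $b(L)\geq e|S:T|$. The integer $e$
satisfies $e^2\geq|T|/k(T)$ by~\eqref{eq Gallagher}. In particular
$e\geq2$ if $T$ is nonabelian.

If $q=4$, the proper subgroups of index less than $10$ are
nonabelian of index $5$ or $6$. If $q=7$, those of index less than
$21$ are $\Sy_4$, the Frobenius group of order $21$, and $\Al_4$.
Their indices are $7$, $8$, $14$, and $e$ is at least $3$, $3$, $2$
respectively. So we may assume that $q\geq8$. It is then enough to
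show that $|T|/e\leq3q/2$ for even $q$ and $|T|/e\leq4q/3$ for odd
$q$. We go through Dickson's list of subgroups
\cite[II.8.27]{Huppert}.

\medskip

1) $T$ is cyclic of order at most $q+1$ or dihedral of order at most
$2(q+1)$. Then $|T|/e\leq q+1$.

\medskip

2) $T$ is $\Al_4$, $\Sy_4$, or $\Al_5$. In the last case $e\geq5$, as
$\Al_5$ has an irreducible character of degree $5$ and its Schur
cover $\SL_2(5)$ has a faithful one of degree $6$. So $|T|/e\leq12$
in all three cases, which suffices.

\medskip

3) $T$ is $\PSL_2(q_0)$ or $\PGL_2(q_0)$, where $q_0\geq4$ and
$q_0^2\leq q$. Then
\[(|T|/e)^2\leq|T|k(T)\leq q_0^3(q_0+2)\leq3q^2/2<(4q/3)^2.\]

\medskip

4) $T=U\rtimes\langle t\rangle$, where $U$ is a nonzero additive
subgroup of $\FF_q$, and $t$, of order $m$, acts on $U$ as
multiplication by some $\zeta\in\FF_q^\times$ of order $m$. To
estimate $e$ we may replace $(I,D,\theta)$ by an isomorphic character
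triple, and so assume that $D\leq\bZ(I)$ and that $\theta$ is linear
and faithful~\cite[Theorem~11.28]{Isaacs1}. Let $P/D=U$.

Suppose that $\bZ(P)>D$. The $p$-group $\Irr(\bZ(P)/D)$ permutes the
extensions of $\theta$ to $\bZ(P)$ regularly. By Glauberman's
lemma~\cite[Lemma~13.8]{Isaacs1}, $\langle t\rangle$ fixes one of
these extensions, and then it permutes the others semiregularly.
Thus $e\geq m$ and $|T|/e\leq q$.

Suppose that $\bZ(P)=D$. Then commutation defines a nondegenerate
$t$-invariant alternating $\FF_p$-bilinear form on $U$, and $\theta$
is fully ramified in $P$. Hence $e\geq|U|^{1/2}\geq p$. The
eigenvalues of $t$ on the $\FF_p$-space $U$ are the Galois conjugates
of $\zeta$, and they are closed under inversion because $t$ preserves
the form. If $m>2$, it follows that an automorphism of order $2$ of
$\FF_p(\zeta)$ inverts $\zeta$. So $|\FF_p(\zeta)|=p^{2a}$ for some
$a$, and $m$ divides $p^a+1$. As $U$ is a vector space over
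$\FF_p(\zeta)$, we get $m\leq|U|^{1/2}+1\leq e+1$. This also holds if
$m\leq2$. Therefore $|T|/e\leq q(1+1/e)\leq q(1+1/p)$, as required.
\end{proof}

\begin{proposition}\label{proposition PSL2}
Theorem~\ref{theorem almost simple} holds if $G$ has an almost simple
quotient $X=G/C$ with socle $S=\PSL_2(q)$.
\end{proposition}

\begin{proof}
Let $\chi\in\Irr(G)$ be inflated from an extension to $X$ of the
Steinberg character of $S$. In particular $c(G)\leq\chi(1)=q$. Put
$L=G'$ and $D=L\cap C$. Since $\Out(S)$ is abelian, $L/D\cong S$.

\medskip

Step 1: We may assume that every normal subgroup of $G$ not contained
in $C$ contains $L$. In particular, $L$ is perfect.

Suppose that $N\unlhd G$, that $N\not\leq C$, and that $G/N$ is
nonabelian. Then $NC/C\geq S$, so $\chi_N$ is irreducible. By
Gallagher's theorem, $b(G)\geq q\,c(G/N)\geq c(G)^2$, and
Proposition~\ref{proposition criteria}(i) applies. For the last
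statement, note that $L'\not\leq C$.

\medskip

Step 2: If $[D,L]\neq1$, then some $\theta\in\Irr(D)$ is not
$L$-invariant.

Put $E=[D,L]$, and let $E/E_0$ be a chief factor of $G$. As $L$ is
perfect, the three subgroups lemma gives $[E,L]=E$. We claim that
some $\lambda\in\Irr(E/E_0)$ is not $L$-invariant. If $E/E_0$ is
abelian, this follows from $[E,L]=E$. If $E/E_0$ is nonabelian and
the claim fails, then $L$ normalizes each simple direct factor of
$E/E_0$. Outer automorphism groups of simple groups are solvable, so
$L=EN$ with $N=\bC_L(E/E_0)\unlhd G$. Then $N\not\leq C$ and $N<L$,
contrary to Step~1.

Let $J<L$ be the inertia group of $\lambda$ in $L$, and take
$\theta\in\Irr(D|\lambda)$. If $\theta$ were $L$-invariant,
Clifford's theorem would give $L=DJ$. Since $E\leq J$ and $D/E$ is
central in the perfect group $L/E$, this would force $J=L$.

\medskip

Step 3: We may assume that $[D,L]=1$.

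Otherwise the lower bounds of Lemma~\ref{lemma PSL2} hold for $b(G)$,
and we check condition (i) or (ii) of
Proposition~\ref{proposition criteria}. For even $q\geq8$ we have
$b(G)\geq q^2/2\geq q^{5/3}$, which gives (i). For $q=7$ the group
$X$ has an irreducible character of degree $6$, and $6^5<21^3$ gives
(i) again. In the remaining cases we verify (ii).

If $q=4$, then $\kappa(X)\leq5/6<10^6/4^{10}$ by~\eqref{eq kappa}. If
$q=9$, then by~\cite{Atlas} the pair $(|X|,k(X))$ is $(360,7)$,
$(720,11)$, $(720,8)$, or $(1440,13)$, so
$\kappa(X)\leq121/720<30^6/9^{10}$. If $q\geq11$ is odd, then
$k(S)=(q+5)/2$ and $|\Out(S)|=2f$, so
$\kappa(X)\leq f(q+5)^2/(q(q^2-1))$. Hence
\[\frac{\kappa(X)c(G)^{10}}{b(G)^6}\leq
\left(\frac83\right)^6\frac{(1+5/q)^2}{(1-q^{-2})^7}\cdot\frac{f}{q^3}
<\frac{810f}{q^3}<1.\]

\medskip

Step 4: Conclusion.

Now $L$ is a perfect central extension of $S$. By the hypothesis on
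$G'$ and the list of Schur multipliers in~\cite{Atlas}, $q=9$ and $L$
is $3.\Al_6$ or $6.\Al_6$. From $[C,L]\leq D=\bZ(L)$ and the three
subgroups lemma we get $[C,L]=1$. Thus $C'\leq D\leq\bZ(C)$, so $C$
is nilpotent and
\[|G:\bF(G)|\leq|X|\leq1440<(20/9)^{10}.\]
It remains to see that $\rat(G)\geq20/9$. This holds if
$X=\Aut(\Al_6)$, which has irreducible characters of degrees $9$ and
$20$. Otherwise the central product $LC$ has index at most $2$ in
$G$. Take $\omega\in\Irr(D)$ of order $3$ and $\mu\in\Irr(C|\omega)$.
By~\cite{Atlas}, $\Irr(L|\omega)$ contains characters of degrees $3$
and $15$, so $LC$ has irreducible characters of degrees $3\mu(1)$ and
$15\mu(1)$. Hence $c(G)\leq6\mu(1)$ and $b(G)\geq15\mu(1)$, and
$\rat(G)\geq5/2$.
\end{proof}


\section{Quotients with alternating or sporadic socle}
\label{section sporadic}

From now on, (i), (ii), and (iii) refer to the conditions of
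Proposition~\ref{proposition criteria}. In checking (i) and (ii) we
may replace $b(G)$ and $c(G)$ by $b(X)$ and $c(X)$. We count the Tits
group among the sporadic groups, and it is convenient to treat two
small linear groups here as well. All data on individual groups are
taken from~\cite{Atlas}.

\begin{proposition}\label{proposition sporadic}
Theorem~\ref{theorem almost simple} holds if $G$ has an almost simple
quotient $X$ whose socle $S$ is $\Al_n$ with $n\geq7$, a sporadic
group, $\PSL_3(3)$, or $\PSL_3(4)$.
\end{proposition}

\begin{proof}
Let $S=\Al_n$. The partitions $(n-1,1)$ and $(n-3,2,1)$ are not
self-conjugate, so the corresponding characters of $\Sy_n$ remain
irreducible on $X$. Their degrees are $n-1$ and
$n(n-2)(n-4)/3\geq(n-1)^2-1>(n-1)^{5/3}$. Thus (i) holds.

We always have $c(X)\leq|\Out(S)|c(S)$. If $S$ is sporadic and not
one of $M_{22}$, $J_1$, $J_3$, $O'N$, then
$(|\Out(S)|c(S))^5\leq b(S)^3$, and (i) holds. The closest cases are
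$M_{11}$, $M_{12}$, and $J_2$, where the inequality reads
$10^5\leq55^3$, $22^5\leq176^3$, and $28^5\leq336^3$. For $M_{22}$ we
have $c(X)\leq21$ and $b(S)=385$, so (i) holds too. The five
remaining groups are listed in Table~\ref{table small}.

\begin{table}[ht]
\caption{Five groups treated individually.}\label{table small}
\begin{tabular}{lrrrrr}
\hline
$S$&$|S|$&$k(S)$&$|\Out(S)|$&$c(X)\leq$&$b(S)$\\ \hline
$J_3$&$50232960$&$21$&$2$&$170$&$3078$\\
$O'N$&$460815505920$&$30$&$2$&$10944$&$234080$\\
$\PSL_3(3)$&$5616$&$12$&$2$&$12$&$39$\\
$J_1$&$175560$&$15$&$1$&$56$&$209$\\
$\PSL_3(4)$&$20160$&$10$&$12$&$20$&$64$\\ \hline
\end{tabular}
\end{table}

For the first three, \eqref{eq kappa} shows that $\kappa(X)$ is less
than $10^{-4}$, $4\cdot10^{-9}$, and $0.052$ respectively, while
$b(X)^6/c(X)^{10}$ exceeds $0.04$, $6\cdot10^{-9}$, and $0.056$. So
(ii) holds.

For $J_1$ and $\PSL_3(4)$ we verify (iii). By~\eqref{eq kappa},
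\[\frac{k(X)^5c(X)^{10}}{|X|^4}\leq
|\Out(S)|\,\frac{k(S)^5c(X)^{10}}{|S|^4},\]
and the right side is less than $243$ and $75$ respectively. It
remains to show that $|X|\leq\rat(X)^{10}$. For $J_1$ we have
$(209/56)^{10}>5\cdot10^5>|X|$. Let $S=\PSL_3(4)$. If $|X:S|\leq4$,
then $(64/20)^{10}>10^5>|X|$. Otherwise $X$ contains $\PGL_3(4)$,
which has an irreducible character of degree $105$, and then
$\rat(X)^{10}>5^{10}>|\Aut(S)|$.
\end{proof}


\section{Quotients with socle of Lie type}\label{section Lie}

Let $S$ be a simple group of Lie type over a field of order $q=p^f$,
with $p$ prime, that is not isomorphic to any socle considered in
Sections~\ref{section PSL2} and~\ref{section sporadic}. We regard
$\PSp_4(3)$ as $\PSU_4(2)$ and $G_2(2)'$ as $\PSU_3(3)$. The
Steinberg character of $S$ has degree $|S|_p=q^N$, so that
$b(S)\geq q^N$.

Following~\cite[Section~5]{CN}, we mostly compare it with a unipotent
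character of small degree. By~\cite[Theorems~2.4 and~2.5]{Malle},
every unipotent character of $S$ extends to $\Aut(S)$, except for an
explicit list of characters moved by graph automorphisms in types
$D_n$, $B_2$, $G_2$, and $F_4$. The unipotent characters used below
are among those chosen in~\cite{CN}, and none is on that list. Their
labels and degrees are as in~\cite[\S13.8 and \S13.9]{Carter}.

\begin{proposition}\label{proposition Lie}
Theorem~\ref{theorem almost simple} holds if $G$ has an almost simple
quotient $X$ with socle $S$ as above.
\end{proposition}

\begin{proof}
For each group in Table~\ref{table Lie}, the unipotent character
shown there gives $c(X)\leq q^u$. In every row $5u\leq3N$, and so (i)
holds.

\begin{table}[ht]
\caption{Extendible unipotent characters of degree at most
$q^u$.}\label{table Lie}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lllll}
\hline
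$S$&Label&Degree&$u$&$N$\\ \hline
$\PSL_4(q)$, $q\geq3$&$(3,1)$&$q^3+q^2+q$&$7/2$&$6$\\
$\PSL_n(q)$, $n\geq5$&$(n-1,1)$&$\frac{q^n-q}{q-1}$&$n$&$\binom n2$\\
$\PSU_n(q)$, $n\geq4$&$(n-1,1)$&$\frac{q^n+(-1)^nq}{q+1}$&$n-1$&$\binom n2$\\
$B_n(q)$, $C_n(q)$, $n\geq3$&$\binom{0\ 1\ n}{-}$&$\frac{(q^n-1)(q^n-q)}{2(q+1)}$&$2n-1$&$n^2$\\
$\PO^+_{2n}(q)$, $n\geq4$&$\binom{n-1}{1}$&$\frac{(q^n-1)(q^{n-1}+q)}{q^2-1}$&$2n-2$&$n^2-n$\\
$\PO^-_{2n}(q)$, $n\geq4$&$\binom{1\ \,n-1}{-}$&$\frac{(q^n+1)(q^{n-1}-q)}{q^2-1}$&$2n-2$&$n^2-n$\\
${}^3D_4(q)$&$\phi'_{1,3}$&$q(q^4-q^2+1)$&$5$&$12$\\
${}^2F_4(q)$, $q\geq8$&$\epsilon'$&$q(q^2-q+1)(q^4-q^2+1)$&$7$&$12$\\
$F_4(q)$&$\phi_{4,1}$&$q(q^3+1)^2(q^4+1)/2$&$11$&$24$\\
$E_6(q)$&$\phi_{6,1}$&$q(q^4+1)(q^6+q^3+1)$&$12$&$36$\\
${}^2E_6(q)$&$\phi'_{2,4}$&$q(q^4+1)(q^6-q^3+1)$&$12$&$36$\\
$E_7(q)$&$\phi_{7,1}$&$\frac{q(q^6+1)(q^{14}-1)}{q^4-1}$&$18$&$63$\\
$E_8(q)$&$\phi_{8,1}$&$q(q^6+1)(q^{10}+1)(q^{12}+1)$&$30$&$120$\\
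\hline
\end{tabular}
\end{table}

Six families remain. For these we verify (ii) by showing that
\[\kappa(X)\leq\delta:=b(X)^6/c(X)^{10}.\]
Our bounds on $\kappa(X)$ come from~\eqref{eq kappa}. For the class
numbers, see~\cite{Macdonald,Wall} and~\cite[Sections~3 and~4]{FG}.

\medskip

1) $S=\PSL_3(q)$ with $q\geq5$. Put $d=\gcd(3,q-1)$, so that
$|\Out(S)|=2df$. The number $dk(S)$ equals $q^2+q$ if $d=1$ and
$q^2+q+10$ if $d=3$, so it is at most $1.35q^2$. Hence
\[\kappa(X)\leq\frac{2f(1.35q^2)^2}{q^3(q^2-1)(q^3-1)}<\frac{4f}{q^4}.\]
The unipotent character of degree $q(q+1)$ gives
$\delta\geq q^8/(q+1)^{10}$. So we need $4f(1+1/q)^{10}\leq q^2$. For
$q=5$ the left side is less than $24.8$, and for $q\geq7$ it is less
than $16f\leq q^2$.

\medskip

2) $S=\PSU_3(q)$ with $q\geq3$. Put $d=\gcd(3,q+1)$, so that
$|\Out(S)|=2df$. Now $dk(S)$ equals $q^2+q+2$ if $d=1$ and $q^2+q+12$
if $d=3$, so it is at most $1.68q^2$. The unipotent character of
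degree $q(q-1)$ gives $\delta\geq q^{-2}$, and
\[\kappa(X)\leq\frac{2f(1.68q^2)^2}{q^3(q^2-1)(q^3+1)}
<\frac{7f}{q^4}<\frac1{q^2}.\]

\medskip

3) $S=\PSp_4(q)$ with $q\geq4$. The unipotent character
$\binom{0\ 1\ 2}{-}$ has degree $q(q-1)^2/2$, and $N=4$. Thus
$\delta\geq2^{10}/q^6$. We have $|S|>0.46q^{10}$ and
$k(S)\leq k(\Sp_4(q))\leq q^2+5q+10\leq3q^2$. Fulman and
Guralnick~\cite[Corollary~1.2]{FG} proved that an almost simple group
whose socle is of Lie type of rank $r$ over $\FF_q$ has at most
$100q^r$ conjugacy classes. Therefore
\[\kappa(X)=k(X)\cdot\frac{k(X)}{|X|}\leq100q^2\cdot\frac{k(S)}{|S|}
<\frac{700}{q^6}<\delta.\]

\medskip

4) $S=G_2(q)$ with $q\geq3$, or $S={}^2G_2(q)$ with $q\geq27$.
By~\cite{Lubeck}, $S$ has exactly one irreducible character of degree
$c(S)$. As $\Out(S)$ is cyclic, this character extends to $X$.

For $G_2(q)$ we have $c(S)\leq q^4+q^2+1\leq(91/81)q^4$ and $N=6$, so
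$\delta\geq1/(4q^4)$. Also $k(S)\leq q^2+2q+9$ and $|\Out(S)|\leq2f$,
whence
\[\kappa(X)\leq\frac{2f(q^2+2q+9)^2}{q^6(q^2-1)(q^6-1)}
<\frac{17f}{q^{10}}<\delta.\]
For ${}^2G_2(q)$ we have $c(S)=q^2-q+1$ and $N=3$, so
$\delta\geq q^{-2}$. Here $k(S)=q+8$ and $|\Out(S)|=f$, whence
\[\kappa(X)\leq\frac{f(q+8)^2}{q^3(q^3+1)(q-1)}<\frac{2f}{q^5}<\delta.\]

\medskip

5) $S={}^2B_2(q)$ with $q\geq8$. Put $t=|X:S|$. Since $k(S)=q+3$, we
have
\[\kappa(X)\leq\frac{t(q+3)^2}{q^2(q^2+1)(q-1)}<\frac{3t}{q^3}.\]
A unipotent character gives $c(X)\leq(q-1)\sqrt{q/2}$.
By~\cite{Suzuki}, the irreducible characters of $S$ of degree $q^2+1$
are induced from a Borel subgroup, and they correspond bijectively to
the pairs $\{\lambda,\lambda^{-1}\}$ of nontrivial characters of
$\FF_q^\times$. The group $\Out(S)$ consists of the $f$ field
automorphisms, which act by $\lambda\mapsto\lambda^{2^i}$. If
$\lambda$ is faithful and $0<i<f$, then
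$\lambda^{2^i}\neq\lambda^{\pm1}$, because $0<2^i\mp1<2^f-1$. The
corresponding character of $S$ thus induces irreducibly to $X$. Hence
$b(X)>tq^2$ and $\delta\geq32t^6/q^3>\kappa(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem almost simple}]
By the classification of finite simple groups,
Propositions~\ref{proposition PSL2}, \ref{proposition sporadic},
and~\ref{proposition Lie} cover every possible socle.
\end{proof}


\section{Examples}\label{section examples}

We begin with the exponent in Theorem~A. Let $G={}^2B_2(q)$, where
$q\geq8$ is an odd power of $2$. By~\cite{Suzuki},
$|G|=q^2(q^2+1)(q-1)$,
\[c(G)=(q-1)\sqrt{q/2},\quad\text{and}\quad b(G)=(q-1)(q+\sqrt{2q}+1).\]
So $\rat(G)/\sqrt{2q}\to1$ and $|G|/\rat(G)^{10}\to1/32$ as
$q\to\infty$. Since $\bF(G)=\Oinfty(G)=1$, neither bound in Theorem~A
can be replaced by $K\cdot\rat(G)^a$ with constants $K$ and $a<10$.

None of the three exceptions in Theorem~A can be dropped. For
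$q\geq4$, the groups $\PGL_2(q)$ and $\GL_2(q)$ have derived
subgroups $\PSL_2(q)$ and $\SL_2(q)$. Both have degree ratio
$(q+1)/(q-1)$, while the Fitting subgroup has index $q(q^2-1)$. The
Frobenius group $\FF_q\rtimes\FF_q^\times$ has abelian derived
subgroup and degree ratio $1$, while its Fitting subgroup has index
$q-1$. Examples of the first and last kind already appear
in~\cite{CN}.

Next, suppose that $\ncf(G)\leq a\log_5\rat(G)+a'$ holds for all
finite groups $G$. The direct product of $n$ copies of $\Al_5$ has
degree ratio $5^n/3$, and letting $n\to\infty$ gives $a\geq1$. Taking
$G=\PGL_2(q)$ and letting $q\to\infty$ gives $a'\geq1$. Hence both
constants in Theorem~B are best possible.

We do not claim that the exponents in Theorem~C are optimal. However,
$\Sy_4$ has nonnilpotent derived subgroup, $c(\Sy_4)=2$, and
$b(\Sy_4)=3$. So the exponent $3/2$ cannot be raised beyond
$\log_23\approx1.585$.


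\end{document}
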